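\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}

\DeclareMathOperator{\rev}{Rev}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Pfze}{\mathcal P_{\mathrm{fin},0}}
\newcommand{\Pfz}{\mathcal P_{\mathrm{fin},0}(\N_0)}
\newcommand{\la}{\lessapprox}
\numberwithin{equation}{section}

\begin{document}

\title[Unique factorization of random sumsets]{On unique factorization of \\ random sumsets in power monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a numerical monoid and let $A_1,\ldots,A_h$ be independent random subsets of $S\cap[0,N]$, each containing $0$ and about $k$ further elements. We find an explicit constant $c_h$ such that $k^h=c_hN\log N$ is a sharp threshold for unique factorization in the power monoid of $S$. Below it, $A_1+\ldots+A_h$ has no other factorization into irreducible sets, and above it there are exponentially many. For $h=2$ we determine the set of lengths asymptotically at all densities tending to zero. We also show that a random set $B\subset[0,N]$ can be computed from $B+B$ in polynomial time up to the threshold where it ceases to be determined. Finally, in every abelian group of order $n$, a sum of two random sets of size about $k$ loses its unique decomposition at $k^2=n\log\log n$.
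\end{abstract}

\maketitle

\section{Introduction}\label{1}

A finite set of integers can be written as a sum of sets that do not decompose any further, and often in many ways. Since the work of Fan and Tringali \cite{FT}, this has been studied as a problem of factorization theory. For a numerical monoid $S$, the finite subsets of $S$ containing $0$ form a monoid $\Pfze(S)$ under set addition, the restricted power monoid of $S$. Its atoms are the sets different from $\{0\}$ that are not a sum of two such sets. We write $\mathsf Z(A)$ for the set of factorizations of $A$ into atoms, up to order, and $\mathsf L(A)$ for the set of their lengths.

Fan and Tringali conjectured that all finite nonempty subsets of $\N_{\ge2}$ are sets of lengths. We collect some known results (see, in this order, \cite[Proposition 4.8]{FT}, \cite{Re}, \cite{BG}, and \cite{Sh,BG}).

\begin{theorem}\label{known}
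The following statements hold in $\Pfz$.
\begin{enumerate}
\item $\mathsf L([0,n])=[2,n]$ for all $n\ge2$.
\item The quotient $\max\mathsf L(A)/\min\mathsf L(A)$ takes every rational value $\ge1$.
\item Only $\{0\}$ is cancellative, and every atom has a multiple with more than one factorization.
\item The proportion of atoms among the elements contained in $[0,N]$ tends to $1$.
\end{enumerate}
\end{theorem}

The first three statements show that unique factorization fails badly, but they do so through special sets. The fourth concerns typical sets, which have nothing to factor. This leaves open whether unique factorization fails for a typical \emph{sum} of atoms. A computational form of the question was raised by Abboud, Fischer, Safier, and Wallheimer \cite{AFSW}. Having proved that recognizing the sets $B+B$ is NP-complete, they asked whether it is hard to retrieve a random set $B$ from $B+B$.

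We answer both questions for random subsets of an interval. Let $A$ be the sum of $h$ independent random subsets of $[0,N]$ of expected size $k$. Then $A$ factors uniquely until $k^h$ reaches $c_hN\log N$, where $c_2=1$, $c_3=2/3$, $c_4=12/23$, and in general $c_h$ is given by \eqref{ch}. Thus uniqueness survives into a range where $A$ contains almost all of $[0,hN]$ and a typical element has of the order of $\log N$ representations. Immediately beyond the threshold there are exponentially many factorizations, and the set of lengths is $\{2,h\}$. For $h\ge4$ this is not an interval, whereas almost all elements of a ring of algebraic integers have an interval as their set of lengths \cite[Theorem 9.4.11]{GHK}.

The uniqueness results of \cite{FT,Re} concern summands living on widely separated scales, and \cite{CSW} treats coincidences between sums of sets of bounded size. Closest to our approach is the work of Jaganathan, Oymak, and Hassibi \cite{JH,JOH}, who recover a random set of size $O(N^{1/2-\varepsilon})$ from its difference set. We use their idea of first identifying a few extreme elements and then testing all other candidates against these. Their difference sets have density tending to zero, and our main task is to make such tests work when nearly every integer is a sum.

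Section \ref{2} fixes the notation and the random model. In Section \ref{3} we prove a rigidity theorem for the divisors of a random sumset. It yields the threshold in Section \ref{4} (Theorem \ref{main}), the sets of lengths for two summands in Section \ref{5} (Theorem \ref{lengths}), and the algorithms in Section \ref{6} (Theorem \ref{algo}). In Section \ref{7} we turn to finite abelian groups. There are no extreme elements there, and both the method and the threshold are different (Theorem \ref{group}).

\section{Background on power monoids and random sets}\label{2}

For real $a,b$ we put $[a,b]=\{x\in\Z\colon a\le x\le b\}$, and we allow $b=\infty$. Two sets \emph{agree on} $Q$ if they have the same intersection with $Q$. We write $2B=B+B$ and $d\cdot B=\{db\colon b\in B\}$. Logarithms are natural.

\smallskip\noindent{\bf Power monoids.}
A numerical monoid is a cofinite submonoid of $\N_0$. Every divisor of $C\in\Pfz$ is a subset of $C$. Hence $\mathsf Z(C)$ is the same in all monoids $\Pfze(S)$ containing $C$. As in \cite{BG}, we use the reversion $\rev(C)=\max C-C$, which is an automorphism of $\Pfz$.

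\smallskip\noindent{\bf Probability.}
A \emph{$p$-random} subset of $V$ contains each element independently with probability $p$. An event holds \emph{with high probability} (whp) if its probability tends to $1$. It holds \emph{with overwhelming probability} (wop) if it fails with probability $O(N^{-C})$ for every $C$. We write $F\la F'$ if, for every $\varepsilon>0$, wop $F\le N^\varepsilon F'$. Such estimates will be uniform, so that they hold simultaneously for polynomially many choices of the parameters.

Besides the inequalities of Markov and Chernoff, we use three tools for a $p$-random subset of a finite set $V$, all of them only in Section \ref{7}.
\begin{itemize}
\item (Harris, see \cite{AS}) The probability of an intersection of decreasing events is at least the product of their probabilities.
\item (van den Berg and Kesten \cite{BK}) The probability that given increasing events are witnessed by pairwise disjoint parts of the random set is at most the product of their probabilities.
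\item (Bounded differences, see \cite{Wa}) If adding one element changes $F$ by at most $D$, then
\begin{equation}\label{bd}
\Pp(F\le\E F-u)\le\exp\big(-u^2/(2p|V|D^2+Du)\big)\qquad(u>0).
\end{equation}
\end{itemize}

\smallskip\noindent{\bf Random sumsets.}
Fix $h\ge2$ and a numerical monoid $S$. In Sections \ref{2}--\ref{6}, we let $N\to\infty$ and suppose that
\[
p\to0\quad\text{and}\quad k=pN\to\infty,\qquad\text{and we set}\qquad c=\frac{k^h}{N\log N}.
\]
Let $A_1,\ldots,A_h$ be independent, each being the union of $\{0\}$ and a $p$-random subset of $S\cap[1,N]$. We put $A_I=\sum_{i\in I}A_i$ for $I\subset[1,h]$, and $A=A_{[1,h]}$. A $p$-random subset of $[1,N]$ whp misses $\N_0\setminus S$, so we may take $S=\N_0$ in all proofs. Passing to subsequences, we may also suppose that $c$ has a limit $c_0\le\infty$.

\begin{lemma}\label{atom}
With high probability, $A_1,\ldots,A_h$ are atoms.
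\end{lemma}

\begin{proof}
Whp $A_1\ne\{0\}$. Suppose that $A_1=X+Y$, where $X$ and $Y$ have smallest positive elements $a\le d$. Then $a$ is the smallest positive element of $A_1$. If $a=d$, then $2a\in A_1$, which has probability at most $p$. Otherwise, since $A_1\cap[0,d-1]\subset X$, we have $d,a,a+d\in A_1$, and $x\in A_1$ implies $x+d\in A_1$ for all $x<d$. This has probability at most $\sum_{d\ge2}(d-1)p^3(1-p+p^2)^{d-2}=p/(1-p)^2$.
\end{proof}

Let $f_h$ be the density of a sum of $h$ independent random variables that are uniform on the unit interval. It is continuous, symmetric about $h/2$, and strictly increasing between $0$ and $h/2$. If $\xi$ is a sum of $h-1$ such variables, then $f_h(u)=\Pp(u-1\le\xi\le u)$. As $\xi$ is symmetric and unimodal, this gives
\begin{equation}\label{spline}
f_h(1/2)\le\tfrac12f_h(h/2)\le f_h\big((h-1)/2\big),
\end{equation}
and the second inequality is strict for $h\ge3$.

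Put $\delta=1/(10h)$. If $k\ge N^\delta$, then wop $|A_i\cap Q|=p|Q|+o(k)$ for all intervals $Q\subset[0,N]$. Consequently, uniformly in $z$,
\begin{equation}\label{equi}
\#\{(a_2,\ldots,a_h)\in A_2\times\ldots\times A_h\colon z-N\le a_2+\ldots+a_h<z\}=\big(f_h(z/N)+o(1)\big)k^{h-1}.
\end{equation}

\smallskip\noindent{\bf The pinned model.}
Suppose that $k\ge N^\delta$ and $c_0<\infty$. Whp $N_i=\max A_i\sim N$. Conditioning on the maxima leads to the \emph{pinned model}: here $N_i\le N$ are given integers with $N_i\sim N$, and $A_i$ is the union of $\{0,N_i\}$ and a $p$-random subset of $[1,N_i-1]$. This model is invariant under reversion and satisfies \eqref{equi}. With $\varphi=c_0hf_h$, we have
\begin{equation}\label{phi}
p\le N^{-1/3},\qquad pk^{h-1}=O(\log k),\qquad pk^{h-1}f_h(u)=(\varphi(u)+o(1))\log k.
\end{equation}

A \emph{site} is a pair $(i,a)$; it lies in \emph{copy} $i$ and has \emph{value} $a$. It is \emph{occupied} if $a\in A_i$. In sums, a site stands for its value. A \emph{representation} of $z$ consists of $h$ occupied sites, one in each copy, with sum $z$.

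\section{Rigidity of the divisors of a random sumset}\label{3}

This section shows that every divisor of $A$ coincides with a subsum $A_I$ on a long initial segment. Let $e_i$ be the smallest positive element of $A_i$, and call $\{i\colon e_i\in X\}$ the \emph{type} of a set $X$. For $j\in[1,h]$, let $u_j$ be the least $u$ with $\varphi(u)\ge j$, and let $u_j=\infty$ if there is none. We also put $u_0=u_h$.

The meaning of $u_j$ is as follows. Near $uN$, the integers missing from $A$ have density about $k^{-\varphi(u)}$. A sum of $j$ of the $A_i$ has about $k^j$ elements, so a misplaced translate of it should meet such an integer if it starts before $u_jN$.

\begin{theorem}\label{rigid}
Let $\eta>0$. In the pinned model, whp the following hold for all $C\in\Pfz$ that agree with $A$ on $[0,u_hN]$.
\begin{enumerate}
\item If $C=X_1+\ldots+X_m$, then $[1,h]$ is the disjoint union of the types of $X_1,\ldots,X_m$.
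\item If $C=X+Y$, where $X$ and $Y$ have types $I$ and $J$, then $X\cap[0,(u_{|J|}-\eta)N]\subset A_I$, and $X$ agrees with $A_I$ on $[0,(\min\{u_{|I|},u_{|J|}\}-\eta)N]$.
\end{enumerate}
\end{theorem}

The proof needs three lemmas and a proposition. We call $[1,M]$ \emph{free} if the occupied sites $v$ with values in $[1,M]$ satisfy no relation $\sum n_vv=0$ with integers $n_v$ and $0<\sum|n_v|\le2h+1$. If $pM\ge1$ and none of these sites is pinned, then the expected number of relations is $O(p(pM)^{2h})$. This tends to zero if $pM=O(N^\delta)$ and $p\le N^{-1/3}$.

\begin{lemma}\label{seed}
Suppose that $[1,2M]$ is free, that $e_1,\ldots,e_h\le M$, and that $C\in\Pfz$ agrees with $A$ on $[0,2M]$. Then the conclusion of Theorem \ref{rigid}.1 holds. If $C=X+Y$ with types $I$ and $J$, then $X$ and $Y$ agree with $A_I$ and $A_J$ on $[0,M]$.
\end{lemma}

\begin{proof}
By freeness, $e_i$ is not a sum of two positive elements of $C$, and $2e_i\notin C$. So $e_i$ lies in exactly one summand of any decomposition of $C$.

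We prove the second claim by induction. Let $x\in A\cap[1,M]$, suppose that there is agreement on $[0,x-1]$, and let $x=a_1+\ldots+a_h$ be the unique representation. If $x$ is one of the $e_i$, we are done by the definition of the types. Otherwise $e_j<x$ whenever $a_j\ne0$. If $x\in X$ and $a_j\ne0$ for some $j\in J$, then $x+e_j\in A$. This contradicts freeness, since a representation has only one site in copy $j$. Thus $x\in X$ implies $x\in A_I$, and likewise for $Y$. Conversely, let $x\in A_I$ and write $x=x'+y'$ with $x'\in X$ and $y'\in Y$. We now know that $x'\in A_I$ and $y'\in A_J$, whence $y'=0$ and $x\in X$.
\end{proof}

\begin{lemma}\label{count}
Fix nonzero integers $n_1,\ldots,n_r$. In the pinned model, let $x\in\Z$ and let $Q_1,\ldots,Q_r$ be sets of sites with $p|Q_s|=O(K_s)$, where $1\le K_1\le\ldots\le K_r$. The number $F$ of tuples of distinct occupied sites $v_s\in Q_s$ with $\sum n_sv_s=x$ satisfies $F\la1+pK_1\cdots K_{r-1}$.
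\end{lemma}

\begin{proof}
To bound $\E F^t$ for fixed $t$, we choose $t$ solutions one after the other. Call a site old if it is pinned or occurs in an earlier solution. There are $O_t(1)$ ways to place old sites in the next solution. If some positions remain for new sites, then the equation leaves at most $h$ choices for the last of them, and each new site is occupied with probability $p$. Hence each solution contributes a factor $O_t(1+pK_1\cdots K_{r-1})$. Markov's inequality with large $t$ finishes the proof.
\end{proof}

In particular, since $pk=O(\log N)$,
\begin{equation}\label{sidon}
|A_i\cap(s+A_j)|\la1\qquad\text{unless $i=j$ and $s=0$.}
\end{equation}
The next lemma is proved by exposing a random set in small portions, as in the R\"odl nibble (see \cite{AS}).

\begin{lemma}\label{cover}
Fix $0<\varepsilon<1<C$. Let $(W_\omega)_{\omega\in\Omega}$ be subsets of a set $V$, where $|V|,|\Omega|\le N^C$. Suppose that
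\begin{itemize}
\item $p|W_\omega|\le\lambda$ for all $\omega$, where $|\Omega|e^{-\lambda}\ge N^\varepsilon$,
\item $p|W_\omega\cap W_{\omega'}|\le1$ for $\omega\ne\omega'$, and
\item each $v\in V$ lies in $W_\omega$ for at most $N^{-\varepsilon}|\Omega|$ indices $\omega$.
\end{itemize}
Then a $p$-random subset of $V$ is wop disjoint from some $W_\omega$.
\end{lemma}

\begin{proof}
After halving $\varepsilon$ and increasing $\lambda$, we have $\varepsilon\log N\le\lambda\le C\log N$. Adding new elements to $V$, each lying in a single set, we arrange that $|W_\omega|=w=\lceil\lambda/p\rceil$ for all $\omega$. The size of $V$ remains polynomial.

Put $\theta=\varepsilon/(20C)$ and $T=\lceil\lambda/\theta\rceil$. Write the random set as a union of independent $p_0$-random sets $B_1,\ldots,B_T$, so that $p_0w=\theta+o(1)$. Let $\Omega_j$ be the set of $\omega$ for which $W_\omega$ misses $B_1\cup\ldots\cup B_j$, and let $d_j(v)$ count the $\omega\in\Omega_j$ with $v\in W_\omega$. Then
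\[
\mu_j=\E|\Omega_j|=|\Omega|(1-p_0)^{jw}=|\Omega|e^{-j\theta}N^{o(1)}\ge N^{\varepsilon-o(1)}.
\]
The union of $t$ of the sets has at least $tw-t^2/p$ elements. So $t$ given indices all lie in $\Omega_j$ with probability $O_t((\mu_j/|\Omega|)^t)$, and the $t$-th factorial moment of $d_j(v)$ is $O_t((N^{-\varepsilon}\mu_j)^t)$. Therefore wop $d_j(v)\le N^{-\varepsilon/2}\mu_j$ for all $j$ and $v$.

We show that wop $|\Omega_j|\ge(1-\theta-\theta^2)^j|\Omega|$ for all $j\le T$. Fix $B_1,\ldots,B_j$ such that this bound and the bound on $d_j$ hold. As $1-\theta-\theta^2\ge e^{-\theta-3\theta^2}$, we get $|\Omega_j|\ge N^{-\varepsilon/4}\mu_j$, whence $d_j(v)\le N^{-\varepsilon/4}|\Omega_j|$. Now $|\Omega_j\setminus\Omega_{j+1}|\le\sum_{v\in B_{j+1}}d_j(v)$, and this sum has mean $(\theta+o(1))|\Omega_j|$. By Chernoff's inequality it is wop at most $(\theta+\theta^2)|\Omega_j|$. Since $T=O(\log N)$, wop $\Omega_T\ne\emptyset$.
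\end{proof}

For fixed $0<\beta<1$, put $K=k^\beta$ and $\ell=\lfloor K/p\rfloor=o(N)$. A \emph{block at position $y$} is a set of sites $\{i\}\times[y+1,y+\ell]$ with $0\le y<N_i-\ell$.

\begin{proposition}\label{witness}
Fix $0<\beta<1$ and $\eta>0$. In the pinned model, wop the following holds. Let $r\in[1,h]$, let $Q_1,\ldots,Q_r$ be disjoint blocks at positions $y_1,\ldots,y_r$, and let $x\in\Z$ satisfy
\[
\varphi\big((x+y_1+\ldots+y_r)/N\big)\le\beta r-\eta.
\]
Then there are occupied sites $w_s\in Q_s$ such that every representation of $x+w_1+\ldots+w_r$, if there is any, contains all of $w_1,\ldots,w_r$.
\end{proposition}

\begin{proof}
Wop every block has $(1+o(1))K$ occupied sites. This settles the case $|x|>2hN$, so we may fix $x$ and the blocks. Say $Q_1$ lies in copy $1$. Let $V$ be the set of sites of copy $1$ that are neither pinned nor in a block, and put $R=A_2+\ldots+A_h$. For a tuple $w$ of occupied sites $w_s\in Q_s$, put $z(w)=x+w_1+\ldots+w_r$. Finally, let $\kappa=1/K+K/k$, which is at most a fixed negative power of $N$. We need four estimates, none of which involves the sites in $V$.

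\smallskip
(a) \emph{The number of $w$ such that some representation of $z(w)$ avoids $V$ and omits some $w_s$ is $\la\kappa K^r$.}
Cancel the sites common to $w$ and the representation, and suppose that $m\ge1$ of the $w_s$ remain. There are $O(K^{r-m})$ choices for the cancelled sites. The remaining equation involves distinct sites. At most $m+1$ of them range over sets of size $O(\ell)$, and there are at most $h-1$ others. By Lemma \ref{count} and \eqref{phi}, the count is $\la K^{r-m}(1+pK^{m+1}k^{h-2})\la\kappa K^r$.

(b) \emph{For each $v\in V$, the number of $w$ with $z(w)\in v+R$ is $\la\kappa K^r$.}
The same calculation applies, because $w_1$ cannot be cancelled.

(c) \emph{The number of pairs $w\ne w'$ with $z(w)=z(w')$ is $\la\kappa K^r$.}
Those differing in $m\ge1$ places contribute $\la K^{r-m}(1+pK^{2m-1})$, and $pK^{m-1}\le pK^{h-1}\la K/k$.

(d) \emph{For $d\ne0$, we have $p|R\cap(d+R)|\la1/k$.}
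Pairs of tuples in $A_2\times\ldots\times A_h$ differing in $m\ge1$ places contribute $\la k^{h-1-m}(1+pk^{2m-1})\la k^{h-2}$ elements.

\smallskip
Fix the sites outside $V$ such that these estimates and \eqref{equi} hold. Let $\Omega$ consist of the tuples not counted in (a) or (c), so that $|\Omega|\sim K^r$. Put $W_w=\{v\in V\colon z(w)\in v+R\}$. By \eqref{equi} and \eqref{phi}, $p|W_w|\le(\beta r-\eta/2)\log k$. Together with (d) and (b), this verifies the hypotheses of Lemma \ref{cover}. So wop there is $w\in\Omega$ such that no site of $W_w$ is occupied. Every representation of $z(w)$ then avoids $V$, and hence contains all the $w_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\ell_0$ be the value of $\ell$ for $\beta=\delta$. Whp Lemma \ref{seed} applies with $M=h\ell_0$. This proves 1., and shows that $X,Y$ agree with $A_I,A_J$ on $[0,h\ell_0]$.

Consider any fixed $\beta$ and $\eta'>0$. For $x\ge0$ with $\varphi(x/N)\le\beta|J|-\eta'$, Proposition \ref{witness}, applied to the blocks $\{j\}\times[1,\ell]$ with $j\in J$, provides
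\begin{equation}\label{isolate}
y\in A_J\cap[0,h\ell]\quad\text{with}\quad x+y\notin(A_I\setminus\{x\})+A_J.
\end{equation}
If $J=\emptyset$, then $y=0$ satisfies \eqref{isolate} for every $x$. Suppose that we already have agreement on $[0,h\ell]$, so that $y\in Y$, and that $x+h\ell\le u_hN$. Then \eqref{isolate} has two consequences.
\begin{itemize}
\item If $x\in X$, then $x+y\in A$, whence $x\in A_I$.
\item If $x\in A_I$, and if $X\subset A_I$ and $Y\subset A_J$ hold on $[0,x+h\ell]$, then $x+y\in X+Y$ forces $x\in X$.
\end{itemize}
The same holds with the roles of $X$ and $Y$ exchanged.

We apply this twice. First take $\beta=\delta$. Since $\varphi$ is continuous and $\varphi(0)=0$, we get agreement on $[0,\varepsilon_0N]$ for a constant $\varepsilon_0>0$. This interval contains $[0,h\ell]$ for every fixed $\beta<1$. Now choose $\beta<1$ and $\eta'>0$ such that $\varphi(u)\le\beta j-\eta'$ whenever $j\in[1,h]$ and $u\le u_j-\eta/2$. The two consequences give the two assertions of 2.
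\end{proof}

\section{The threshold for unique factorization}\label{4}

We come to our main result. Put
\begin{equation}\label{ch}
c_h=\frac1{hf_h((h-1)/2)}\qquad\text{and}\qquad c_h^*=\frac2{hf_h(h/2)}.
\end{equation}
Then $c_2=c_2^*=1$, and \eqref{spline} gives $c_h<c_h^*$ for $h\ge3$.

\begin{theorem}\label{main}
Let $S$ be a numerical monoid, let $h\ge2$, and let $A=A_1+\ldots+A_h\in\Pfze(S)$ be the random sumset of Section \ref{2}, with $c=k^h/(N\log N)$.
\begin{enumerate}
\item If $\limsup c<c_h$, then whp $A_1+\ldots+A_h$ is the only factorization of $A$.
\item If $\liminf c>c_h$, then there is $\gamma>0$ such that whp $|\mathsf Z(A)|\ge2^{\gamma N}$.
\item If $h\ge3$ and $c\to c_0$ with $c_h<c_0<c_h^*$, then whp
\[
\mathsf L(A)=\{2,h\}\qquad\text{and}\qquad|\mathsf Z(A)|=2^{(h-1-2u_1+o(1))N},
\]
where $u_1$ is the least solution of $c_0hf_h(u)=1$.
\end{enumerate}
\end{theorem}

The lower bounds come from elements that can be added to $A_1+\ldots+A_{h-1}$ without changing $A$.

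\begin{lemma}\label{many}
If $0<u<(h-1)/2$ and $hf_h(u)\liminf c>1$, then whp $|\mathsf Z(A)|\ge2^{(h-1-2u-o(1))N}$.
\end{lemma}

\begin{proof}
Choose $c'<\liminf c$ and $\eta>0$ with $c'hf_h(u)>1+\eta$. Put $k'=(c'N\log N)^{1/h}$, and obtain $A_i'$ from $A_i$ by keeping each positive element with probability $k'/k$. Let $R=A_2'+\ldots+A_h'$. The expected number of pairs of distinct tuples in $A_2'\times\ldots\times A_h'$ with equal sums is $O(k'^{2h-2}/N)=o(k'^{h-1})$. So by \eqref{equi}, whp
\[
(k'/N)\,\big|(z-R)\cap[1,N]\big|\ge(1+\eta)\log k'\qquad\text{for all }z\in Q=[uN,(h-u)N].
\]
Fix such sets $A_2',\ldots,A_h'$, and also $A_h$, with $|A_h|\le2k$. For $z\in Q$ and $\rho=k/k'\ge1$, we have
\[
\Pp(z\notin A_1'+R)\le k'^{-1-\eta}\qquad\text{and}\qquad k\,\Pp(z\notin A_1+R)\le\rho k'^{\,1-\rho(1+\eta)}\le k'^{-\eta}.
\]
Let $W=[uN,(h-1-u)N]$, so that $W+A_h\subset Q$. By Markov's inequality, whp all but $o(N)$ elements of $Q$ lie in $A_1'+R$, and all but $o(N)$ elements $x\in W$ satisfy $x+A_h\subset A$.

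Put $T=A_1+\ldots+A_{h-1}$. Let $X_0\subset T$ consist of $T\setminus W$, of $A_1'+\ldots+A_{h-1}'$, and of one element of $T\cap(z-A_h)$ for each $z\in(A\cap Q)\setminus(A_1'+R)$. Then $X_0+A_h=A$ and $|X_0\cap W|=o(N)$. Adding to $X_0$ any set of elements $x\in W$ with $x+A_h\subset A$, we obtain $2^{|W|-o(N)}$ divisors of $A$.

Every divisor is a subsum of a factorization, so it remains to see that a factorization has $2^{o(N)}$ subsums. Suppose that it has $r$ distinct atoms, with multiplicities $m_1,\ldots,m_r$. At most $\sqrt N$ of them have maximum at most $\frac12\log_2N$, and the maxima add up to at most $hN$. Hence $r=O(N/\log N)$, and $\prod(m_i+1)\le(1+hN/r)^r=2^{o(N)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{many} gives 2. and the lower bound in 3. To prove 1., it suffices to show that every divisor of type $I$ equals $A_I$. Indeed, by Lemma \ref{atom} the atoms dividing $A$ are then exactly the $A_i$, and each occurs once in every factorization because the types partition $[1,h]$. If $k\le N^\delta$, this follows from Lemma \ref{seed} with $M=hN$.

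So we work in the pinned model with $c_0<c_h^*$. Then $u_j=\infty$ for $j\ne1$, and $u_1>1/2$ by \eqref{spline}. Fix $0<\eta<1/4$ with $1/2+2\eta<u_1$. Let $A=X+Y$ with $X,Y\ne\{0\}$, and let $I,J$ be the types. We apply Theorem \ref{rigid} to this decomposition and to $\rev(A)=\rev(X)+\rev(Y)$, where the types $I',J'$ refer to the sets $\rev(A_i)$. All four types are nonempty, as $A_\emptyset=\{0\}$. If $|I|,|J|\ge2$, then $X=A_I$ and $Y=A_J$. For the remaining case we prove the following assertion.

\begin{enumerate}
\item[{\bf A1.}] After exchanging $X$ and $Y$ if necessary, $J=\{j\}$, $Y=A_j$, and $X$ agrees with $A_I$ outside $[(u_1-\eta)N,(h-1-u_1+\eta)N]$.
\end{enumerate}

{\it Proof of {\bf A1.}} If $h=2$, all types are singletons and we may suppose that $\max Y\le N$. If $h\ge3$, we may suppose that $J=\{j\}$. Then $|I|\ge2$ gives $Y\subset A_j$, so again $\max Y\le N$. Moreover $J'$ is a singleton, since otherwise $\rev(X)\subset\rev(A_{I'})$ and $\max A\le(h-1)N$.

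In both cases, write $J=\{j\}$, $J'=\{j'\}$, and $s=\max Y-N_{j'}$. The set $Y$ agrees with $A_j$ on $[0,(1/2+\eta)N]$, which implies $\max Y\ge(1+\eta)N/2$. It agrees with $s+A_{j'}$ on $[\max Y-(1/2+\eta)N,\max Y]$. Both intervals contain $[N/2,(1+\eta)N/2]$, where $A_j$ has at least $\eta k/3$ elements. By \eqref{sidon}, $j=j'$ and $s=0$. Thus $Y=A_j$, $I=I'$, and $\max X=\max A_I$. Theorem \ref{rigid}, applied at both ends, gives the claim on $X$.

\smallskip
1. Here $u_1>(h-1)/2$, so the interval in {\bf A1} is empty for small $\eta$, and $X=A_I$.

3. We have shown that a divisor whose type $I$ has at most $h-2$ elements equals $A_I$. In a factorization of length at least $3$, every atom has such a type, so the factorization is $A_1+\ldots+A_h$. A factorization of length $2$ is described by {\bf A1}, whence there are at most $h2^{(h-1-2u_1+2\eta)N+1}$ of them. As $\eta$ is arbitrary and $|\mathsf Z(A)|>1$, both claims follow.
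\end{proof}

\section{On the sets of lengths of random sumsets}\label{5}

For two summands we can follow the set of lengths through all densities tending to zero.

\begin{theorem}\label{lengths}
Let $h=2$ and $t=p^2N/\log(1/p)$. For every $\varepsilon>0$, whp
\[
\{2\}\cup[2,(1-\varepsilon)t-1]\ \subset\ \mathsf L(A_1+A_2)\ \subset\ \{2\}\cup[2,(1+\varepsilon)t-1].
\]
\end{theorem}

Note that $t\to2c_0$. So the length $m\ge3$ appears at the sharp threshold $k^2=\frac{m+1}2N\log N$. In particular, for $1<c_0<2$ there are exponentially many factorizations, all of length $2$. The upper bound rests on the fact that divisors cannot be short.

\begin{lemma}\label{short}
Consider the pinned model with $h=2$ and $c_0\ge1$. Let $D=N/c_0$ and $\varepsilon>0$. Whp the following holds for all $C\in\Pfz$ such that $C$ and $\rev(C)$ agree with $A$ and $\rev(A)$ on $[0,D]$. If $m\in\mathsf L(C)$, then $\max C\ge(1-\varepsilon)mD$. If moreover $c_0\ge3/2$, then $\max C\ge(1-\varepsilon)(m+1)D$.
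\end{lemma}

\begin{proof}
We have $u_1N=D/2$, $u_2N=D$, and $\varphi(z/N)\le2z/D$ for $z\ge0$. Let $\eta>0$ be small. Let $X$ be an atom in a factorization of length $m$, and let $Y$ be the sum of the others. Let $I$ and $I'$ be the types of $X$ and $\rev(X)$, where we may suppose that $|I|\le|I'|$. If $I'\ne\emptyset$, then by Theorem \ref{rigid}, $\rev(X)$ agrees with $\rev(A_{I'})$ on $[0,(|I'|/2-\eta)D]$. We distinguish three cases, using Proposition \ref{witness} with $r=2$ and $\beta=1-\eta/2$.

(i) $I=\emptyset$. Then $X$ has no element in $[1,(1-\eta)D]$, so $\max X\ge(1-\eta)D$. If $I'\ne\emptyset$, then $X$ has a positive element at distance at least $(1/2-2\eta)D$ from $\max X$, whence $\max X\ge(3/2-3\eta)D$.

(ii) $|I|=1$. Let $\{j\}$ be the type of $Y$, let $j'\in I'$, and put $s=\max X-N_{j'}$. Take the block at position $0$ in copy $j$ and the block at position $N_{j'}-\lceil(1/2-2\eta)D\rceil$ in copy $j'$. For occupied sites $w_1,w_2$ in these blocks, we have $w_1\in Y$ and $s+w_2\in X$. If $\max X<(3/2-3\eta)D$, then all the sums $s+w_1+w_2$ lie in $C\cap[0,D]\subset A$. By Proposition \ref{witness}, one of them has a representation consisting of $w_1$ and $w_2$. So $s=0$ and $\max X=N_{j'}$. In any case $\max X\ge(\min\{3/2,c_0\}-3\eta)D$.

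(iii) $|I|=|I'|=2$. Put $s=\max X-\max A$, and take the blocks at positions $N_i-\lceil(1/2-\eta)D\rceil$ in the copies $i=1,2$. All the sums $s+w_1+w_2$ lie in $X\subset C$. As before, $\max X<(2-3\eta)D$ would force $s=0$, which is impossible since $\max A\sim2c_0D$. So $\max X\ge(2-3\eta)D$.

Adding the maxima gives the first claim. For the second, either two of the atoms have a nonempty type at some end, or one atom falls under (iii). In both cases the sum of the maxima is at least $(m+1-3\eta m)D$.
\end{proof}

The lower bound uses that a dense random sumset consists of two fringes and a full interval between them, a point of view due to Martin and O'Bryant \cite{MO}.

\begin{proof}[Proof of Theorem \ref{lengths}]
We may suppose that $\varepsilon\le1/4$. Lemma \ref{atom} gives $2\in\mathsf L(A)$, and Theorem \ref{main} settles the case $c_0<1$. Let $c_0\ge1$, condition on the maxima $N_i\sim N$, and put
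\[
n=N_1+N_2\qquad\text{and}\qquad D=2N/t=2p^{-2}\log(1/p).
\]
If $c_0<\infty$, then $D\sim N/c_0$.

If $c_0=\infty$, the conclusion of Lemma \ref{short} still holds, with a parameter asymptotic to this $D$. To see this, cut out a middle segment of each $[0,N_i]$ and join the two ends, of equal length up to rounding, so as to obtain sets with maximum $N'=\lfloor4D\rfloor$. They follow the pinned model with parameters $N'$ and $p$, and $p^2N'/\log N'\to4$. Their sum and its reversion agree with $A$ and $\rev(A)$ on $[0,3D/2]$.

In either case, Lemma \ref{short} with $C=A$ gives the upper bound.

For the lower bound we may suppose that $m=\lfloor(1-\varepsilon)t\rfloor\ge4$. If $c_0<\infty$, put $d=\lfloor n/m\rfloor$ and $j=m-2$. If $c_0=\infty$, put $d=\lceil(1+\varepsilon/2)D\rceil$ and $j=\lfloor n/d\rfloor-2$. With $n_0=n-jd$ and $e=n_0-d$, we have in both cases
\[
j\ge m-2,\qquad(1+\varepsilon/2)D\le d\le e<\min\{N_1,N_2\},\qquad n_0\le7D/2.
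\]
We claim that whp
\begin{equation}\label{solid}
[d,n-d+1]\subset A,\quad\text{and every $z\in[0,e]$ satisfies $z\in A$ or $e-z\in\rev(A)$.}
\end{equation}
The possible representations of an integer are disjoint pairs of sites. So the first statement fails with probability $O\big(p^{-2}\exp(-p^2d)+N\exp(-0.9p^2N)\big)$, which tends to zero since $p^2N\ge4\log(1/p)$. For the second, the $e+2$ relevant pairs are disjoint because $e<N_i$. So it fails with probability at most $(e+1)\exp(-p^2e)=o(1)$.

Let $C$ be the set with maximum $n_0$ such that $C$ and $\rev(C)$ agree with $A$ and $\rev(A)$ on $[0,e]$. By \eqref{solid}, the two conditions are compatible. We assert that
\[
C+E=A\qquad\text{for}\quad E=d\cdot[0,j]\quad\text{and for}\quad E=d\cdot[0,j]\cup\{d+1\}.
\]
The translates $C$ and $jd+C$ reproduce the two ends of $A$, and all other sums lie in $[d,n-d+1]\subset A$. Conversely, any $y\in[d,n-d]$ can be written as $id+z$ with $i\in[1,j]$ and $z\in[0,e]$. By \eqref{solid}, $z\in C$ or $z+d\in C$, whence $y\in C+d\cdot[0,j]$.

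The first set $E$ has set of lengths $[2,j]$ by Theorem \ref{known}.1. The second is an atom: one summand of a proper decomposition would contain $d+1$, and adding a positive element of the other would give a second element not divisible by $d$. Finally, $\mathsf L(C)\subset\{1,2\}$ by Lemma \ref{short}, since $n_0\le7D/2$. Therefore $\mathsf L(A)\supset\mathsf L(C)+[1,j]\supset[3,m-1]$.
\end{proof}

\section{On the reconstruction of summands}\label{6}

Deciding whether a set is a proper sumset is NP-complete \cite{KR}, and so is deciding whether it has the form $2B$ \cite{AFSW}. Random instances behave differently. The second and third statements below answer the question of \cite{AFSW} quoted in the introduction, for sparse random subsets of an interval: away from the threshold, retrieving $B$ is either easy or impossible.

\begin{theorem}\label{algo}~
\begin{enumerate}
\item For every $h\ge2$, there is a deterministic polynomial time algorithm that whp computes the factorization of $A$ from $A$, provided that $\limsup c<c_h$.
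\item Let $B=A_1$. There is a deterministic polynomial time algorithm that whp computes $B$ from $2B$, provided that $\limsup k^2/(N\log N)<2$.
\item If $\liminf k^2/(N\log N)>2$, then $\Pp(\Phi(2B)=B)\to0$ uniformly over all maps $\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $M$ be as in Lemma \ref{seed}. The positive elements of the $A_i$ up to $M$ are the elements of $A\cap[1,M]$ that are not sums of two positive elements of $A$. Two of them lie in the same $A_i$ if and only if their sum is not in $A$. If $k\le N^\delta$, this finds everything.

Otherwise take $M=h\ell_0$ and $J=[1,h]\setminus\{i\}$. Whenever \eqref{isolate} is available, $x\in A_i$ if and only if $x+(A_J\cap[0,h\ell])\subset A$. As in the proof of Theorem \ref{rigid}, two rounds of this test give all sets $A_i\cap[0,(1/2+\eta)N]$ for some $\eta>0$. We do the same for $\rev(A)$ and glue the overlapping pieces. Each cutoff can be chosen in $O(|A|)$ essentially different ways, and there are $O(|A|^{2h})$ ways to glue. We try them all until we find $h$ sets different from $\{0\}$ with sum $A$. By Theorem \ref{main}, these are the $A_i$.

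2. Start by accepting $0$. Run through the positive $x\in2B$ with $x\le\max(2B)/4$ in increasing order, and accept $x$ if $x+y\in2B$ for all $y$ accepted so far. We claim that whp this produces $B\cap[0,\max B/2]$. The same procedure applied to $\rev(2B)$ then gives the other half.

By induction, we only have to find, for each such $x\notin B$, some $w\in B$ with $w<x$ and $x+w\notin2B$. We use the notation of Section \ref{3} with $h=2$. If $[1,2x]$ is free, write $x=a+a'$ with $a,a'\in B$ and take $w=a$. This covers all $x$ if $k\le N^\delta$, and otherwise all $x\le\ell_0$. For the other $x$ we use the following assertion in the pinned model, with $\beta=\delta$ for $x\le\varepsilon_0N$, where $\varepsilon_0$ is small, and with $\beta>c_0/2$ beyond.

\begin{enumerate}
\item[{\bf A2.}] If $x\le N_1/2$ and $c_0x/N\le\beta-\eta$, then wop there is $w\in B\cap[1,\ell]$ such that $x+w=a+a'$ with $a,a'\in B$ implies $w\in\{a,a'\}$.
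\end{enumerate}

{\it Proof of {\bf A2.}} Let $V=\{v\in\Z\colon\ell<v<x/2\}$ and $R=B\setminus V$. If $x+w=a+a'$ with $a\le a'$ in $R\setminus\{w\}$, then $a\in[0,\ell]\cup[x/2,(x+\ell)/2]$. By Lemma \ref{count}, this happens for $\la1+pK^2\la1+K^2/k$ elements $w\in B\cap[1,\ell]$. Let $\Omega$ be the set of the others, so that $|\Omega|\sim K$, and put $W_w=V\cap(x+w-R)$. By \eqref{sidon}, two of these sets share $\la1$ elements, and each $v\in V$ lies in $\la1$ of them. Moreover,
\[
p|W_w|\le p\,\big|B\cap[x/2,x+\ell]\big|=(c_0x/N+o(1))\log k.
\]
Given $R$, Lemma \ref{cover} shows that wop $B$ misses some $W_w$. Two elements of $V$ have sum less than $x$, so this $w$ is as required.

3. Choose $u<1/2$ with $u\liminf k^2/(N\log N)>1$, and let $x\in[uN,(1-u)N]$. Each of the integers $2x$ and $x+a$, for $a\in[0,N]$, is the sum of at least $uN/2-2$ disjoint pairs in $[1,N]\setminus\{a\}$. Hence
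\[
\Pp\big(2(B\cup\{x\})\ne2B\big)\le(k+2)(1-p^2)^{uN/2-2}=o(1).
\]
So whp there are at least $(1/2-u)N$ elements $x\in[1,N]\setminus B$ with $2(B\cup\{x\})=2B$. The sets $B$ with this property and with $\Phi(2B)=B$ have pairwise distinct doubles, so all the resulting sets $B\cup\{x\}$ are distinct. Each is at least $p$ times as likely as $B$. Thus these sets $B$ have total probability at most $1/((1/2-u)k)$.
\end{proof}

\section{On random sumsets in finite abelian groups}\label{7}

In a group, the summands of a sumset can be determined only up to opposite translations. We show that there is no other ambiguity below a threshold that depends on the order of the group alone. In this section, $n$ takes over the role of $N$ in the asymptotic notation.

\begin{theorem}\label{group}
Fix $\alpha>0$. Let $G$ be an abelian group of order $n\to\infty$, let $A$ and $B$ be independent $p$-random subsets of $G$ with $k=pn\ge n^\alpha$, and put $\lambda=k^2/n$.
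\begin{enumerate}
\item If $\lambda-\log\log n\to-\infty$, then whp every decomposition $A+B=X+Y$ with $|X|,|Y|\ge2$ satisfies $\{X,Y\}=\{A+s,B-s\}$ for some $s\in G$.
\item If $\lambda-\log\log n\to\infty$, then whp there is a decomposition $A+B=X+Y$ with $2\le|X|\le\lceil\log n\rceil$ and $|Y|\ge2$.
\end{enumerate}
\end{theorem}

Put $C=A+B$, $L=\log n$, and $q=\Pp(0\notin C)=(1-p^2)^n$. In the next three lemmas we assume the hypothesis of 1. Then $p\le Ln^{-1/2}$, $q\sim e^{-\lambda}$, and $qL\to\infty$. Wop $|A|$ and $|B|$ are $k(1+O(1/L))$.

\begin{lemma}\label{basic}
With overwhelming probability, the following statements hold, and so do those with $A$ and $B$ exchanged.
\begin{enumerate}
\item $|A\cap(B+s)|\le L$ for all $s$, and $|A\cap(A+s)|\le L$ for all $s\ne0$.
\item For every $x\in G$, at least $qk/2$ elements of $x+B$ lie outside $(A\setminus\{x\})+B$.
\end{enumerate}
\end{lemma}

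\begin{proof}
1. Each of these numbers is a sum of at most three binomial variables of mean at most $\lambda$. Such a variable exceeds $L/3$ with probability at most $(3e\lambda/L)^{L/3}$.

2. Given $B$, the number in question has mean $|B|(1-p)^{|B|-1}\sim qk$. By 1., one element of $A$ changes it by at most $L$. Apply \eqref{bd}.
\end{proof}

Small summands are excluded by finding a forbidden local pattern, as in \cite{Wi,BG}.

\begin{lemma}\label{small}
With high probability, there is no decomposition $C=X+Y$ with $2\le|X|\le L^{10}$.
\end{lemma}

\begin{proof}
Fix $X$ and put $m=|X|-1$. Let $F$ count the $z\in C$ such that $z-x+X\not\subset C$ for all $x\in X$. If $C=X+Y$, then $F=0$.

Given $a\in A$ and $b\in B$, put $z=a+b$ and $C'=(A\setminus\{a\})+(B\setminus\{b\})$. Consider the following decreasing events:
\begin{itemize}
\item $z\notin C'$;
\item $a+(B\setminus\{b\})$ and $(A\setminus\{a\})+b$ miss $z+X-X$;
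\item $z-x+(X\setminus\{x\})\not\subset C'$, one event for each $x\in X$.
\end{itemize}
If all of them hold, then $z$ is counted by $F$ and has no other representation. The first has probability at least $q$, and the second has probability $1-o(1)$.

To treat the others, let $|T|=m$. Representations of two distinct elements of $T$ share their summand from $A$ or from $B$ with probability at most $2m^2np^3\le n^{-1/3}$. So the van den Berg--Kesten inequality gives $\Pp(T\subset C)\le e^{-qm}+n^{-1/3}$. By Harris' inequality, and since $(1-e^{-u})^u\ge e^{-1}$ for $u>0$,
\[
\E F\ge(1-o(1))\,k^2q\,(1-e^{-qm})^{2m}\ge\tfrac12k^2q\,e^{-2/q}=k^{2-o(1)}.
\]
As long as $|A|,|B|\le2k$, one element changes $F$ by at most $D=2k|X|^2$. Extend $F$ from these pairs to a $D$-Lipschitz function with values between $0$ and $n$, which changes the mean by $o(1)$. By \eqref{bd}, the extension vanishes with probability at most $\exp(-k^{1-o(1)})$. There are at most $\exp(L^{11})$ sets $X$.
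\end{proof}

The next lemma takes the place of Lemma \ref{seed}.

\begin{lemma}\label{grid}
There is an absolute constant $\gamma>0$ such that, for $t\in\{\lceil L^2\rceil,\lceil L^3\rceil\}$, whp the following holds. If $T+T'\subset C$ with $|T|=t$ and $|T'|\ge t^3$, then, after exchanging $A$ and $B$ if necessary, there is $s\in G$ with $|T\cap(A+s)|\ge\gamma t$ and $|T'\cap(B-s)|\ge\gamma t$.
\end{lemma}

\begin{proof}
Choosing elements greedily, we replace $T'$ by a subset of size $t$ with $|T+T'|=t^2$. We first show that the following assertions hold whp.

\begin{enumerate}
\item[{\bf A3.}] For all such $T,T'$, there are $A'\subset A$ and $B'\subset B$ with $|A'|+|B'|\le20t$ and $|(T+T')\setminus(A'+B')|\le t^2/10$.
\item[{\bf A4.}] If $Z\subset G$ and $|Z|\le m=\lceil t/1000\rceil$, then $|A\cap(Z+Z-Z)|<4m$.
\end{enumerate}

Assertion {\bf A4} fails with probability at most $n^m(m^3p)^{4m}=o(1)$.

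For {\bf A3}, fix $T,T'$ and form the bipartite graph joining $a\in A$ to $b\in B$ if $a+b\in T+T'$. Let $A'$ and $B'$ consist of the vertices in components of size at least $3$. If there are more than $20t$ of them, then the graph contains a forest on $v\in[20t,20t+2]$ vertices with at most $v/3$ components. Such a forest is determined by its rooted shape, the sides of its vertices, the sums along its edges, and its roots. So the expected number of them is at most $(2(v+1)t^2)^vn^{v/3}p^v\le n^{-3t}$, while there are at most $n^{2t}$ pairs $T,T'$.

If $T+T'\subset C$, then the elements of $(T+T')\setminus(A'+B')$ are represented by isolated edges, hence disjointly. For any fixed subsets $T,T',A',B'$ of $G$ leaving more than $t^2/10$ such elements, this has probability at most $(1-q)^{t^2/10}\le n^{-24t}$ by the van den Berg--Kesten inequality. There are at most $n^{23t}$ choices of these subsets, and {\bf A3} follows.

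We now form a hypergraph on the disjoint union of $T,T',A',B'$, which has at most $22t$ vertices. For each $(x,y)\in T\times T'$ with $x+y\in A'+B'$, we choose one edge $(x,y,a,b)$ with $x+y=a+b$. There are at least $9t^2/10$ edges, and each pair $(a,b)$ lies in at most one. Let $\gamma_0>0$ be a small constant. Call an edge \emph{heavy} if one of its pairs $(x,a)$, $(x,b)$, $(y,a)$, $(y,b)$ lies in at least $\gamma_0t$ edges.

Assume that at least $t^2/2$ edges are not heavy. Repeatedly deleting vertices of small degree, we find among them a nonempty hypergraph of minimum degree at least $t/44$. It has at least $t/44$ vertices $a\in A'$, as the edges through a vertex $b$ show. Each such $a$ lies in at least $1/(132\gamma_0)$ edges that are disjoint apart from $a$. Let $Z$ be a $\rho$-random set of vertices, where $\rho=1/44000$. If $\gamma_0$ is small enough, then with probability at least $9/10$ one of these edges has $x,y,b\in Z$, so that $a\in Z+Z-Z$. By Markov's inequality, some $Z$ of size at most $t/1000$ captures at least $t/88$ elements of $A$ in this way. This contradicts {\bf A4}.

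Hence at least $t^2/10$ edges are heavy through the same kind of pair, say $(x,a)$; the other kinds are symmetric. They involve at least $t/10$ elements $x$. For each of them, $s=x-a$ satisfies $x\in A+s$ and $|T'\cap(B-s)|\ge\gamma_0t$. Distinct translates of $B$ share at most $L=o(t)$ elements, so at most $3/\gamma_0$ values of $s$ have the latter property. One of them serves at least $\gamma_0t/30$ elements $x$, and we take $\gamma=\gamma_0/30$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
1. Let $C=X+Y$ with $|X|,|Y|\ge2$. By Lemma \ref{small}, $|X|,|Y|>L^{10}$. Put $t=\lceil L^2\rceil$. We apply Lemma \ref{grid} with the parameter $\lceil L^3\rceil$. After translating $X$ and $Y$ in opposite directions, and exchanging $A$ and $B$ if necessary, we obtain $T\subset X\cap A$ with $|T|=t$.

By Lemma \ref{basic}.1, $A$ is the only translate of $A$ or $B$ containing $\gamma t$ elements of $T$. If $|Y\setminus B|\ge t^3$, then Lemma \ref{grid}, applied to $T$ and $Y\setminus B$, would therefore give $s=0$ and an element of $B$ in $Y\setminus B$. So $|Y\setminus B|<t^3$. In particular $|Y\cap B|\ge t$, and the same argument gives $|X\setminus A|<t^3$.

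Assume that $a\in A\setminus X$. By Lemma \ref{basic}.2, at least $qk/2$ elements of $a+B$ lie outside $(X\cap A)+(Y\cap B)$. They belong to
\[
\big((X\setminus A)+B\big)\cup\big(A+(Y\setminus B)\big)\cup\big((X\setminus A)+(Y\setminus B)\big).
\]
By Lemma \ref{basic}.1, this set contains at most $2t^3L+t^6<qk/2$ elements of $a+B$, a contradiction. Thus $A\subset X$, and similarly $B\subset Y$. Now every $x\in X$ satisfies $x+B\subset C$, so $x\in A$ by Lemma \ref{basic}.2. Hence $X=A$ and, likewise, $Y=B$.

2. Since $q\le e^{-\lambda}$, whp $H=G\setminus C$ has density $\sigma=o(1/L)$. Fix such a set $C$. Put $m=\lceil L\rceil$ and $r=\lceil m/2\rceil$. Choose $x_1,\ldots,x_m\in G$ independently and uniformly, and put $X=\{x_1,\ldots,x_m\}$ and $Y=\{y\colon y+X\subset C\}$.

For $z\in C$, join $i$ and $j$ if $x_i-x_j\in\pm(H-z)$. If $z\notin X+Y$, then this graph has no isolated vertex, so it contains a forest with $r$ edges. There are at most $2^mm^r$ such forests, and the differences along the edges of a forest are independent and uniform. So $\Pp(z\notin X+Y)\le(8m\sigma)^r=o(1/n)$. Hence some choice gives $|X|\ge2$ and $X+Y=C$, and then $|Y|\ge|C|/m\ge2$.
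\end{proof}

\begin{remark}
For groups of prime order, Gyarmati, Konyagin, and S\'ark\"ozy \cite{GKS} proved that every set whose complement has density at most a small multiple of $1/\log n$ is a proper sumset. Theorem \ref{group}.2 is an instance of the same phenomenon, and Theorem \ref{group}.1 says that nothing destroys uniqueness earlier. In an interval, the sparse ends of the sumset rule out these small summands, which explains why the threshold moves from $n\log\log n$ to $N\log N$.

Our results do not describe the critical window $c\to c_h$, nor the sets of lengths for $h\ge3$ and $c_0\ge c_h^*$. The proof of Theorem \ref{group} does not give a polynomial time algorithm.
\end{remark}

\end{document}
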